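\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{con}{Condition}[section]
\numberwithin{equation}{section}
\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mR{{\mathbb R}}\def\mT{{\mathbb T}}\def\mZ{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}\def\cW{{\mathcal W}}\def\cZ{{\mathcal Z}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\BMO{{\rm BMO}}\def\VMO{{\rm VMO}}

\title{\bf Global Well-posedness of the Critical Surface Quasi-Geostrophic Equation with Multiplicative L\'evy Noises and Rough Transport Noises}
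\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove global existence, pathwise uniqueness and regularity for the critically dissipative surface quasi-geostrophic equation on the torus, driven by nonlinear multiplicative noise of L\'evy type and by transport noise. For nonlinear multiplicative noise, the earlier global well-posedness theory requires subcritical dissipation. Here the initial value is an arbitrary element of a scaling critical space such as $H^1$, the noise need not be small, and the large jumps need not have any moment. The transport noise may be a Kraichnan field of any H\"older exponent above the scaling threshold $1/2$. Uniqueness holds in the whole energy class. The proof combines a cutting-off argument with an energy estimate for a two-point functional whose exponent is proportional to the cut-off level.
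\end{abstract}

\section{Introduction}

The dissipative surface quasi-geostrophic (SQG) equation
$$
\partial_t\theta+u\cdot\nabla\theta+(-\Delta)^{\alpha}\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta,
$$
is critical for $\alpha=1/2$. Its strongest known a priori bound, the maximum principle, is then scale invariant, and the energy is supercritical. Global regularity in this case was proved by Kiselev, Nazarov and Volberg \cite{KNV} and by Caffarelli and Vasseur \cite{CaV}. See \cite{CV,CTV} for later proofs and \cite{DD,DL} for data in critical spaces. These arguments use pointwise information on the solution, which is difficult to retain under a multiplicative noise, especially one with jumps.

The problem studied here is whether the critical equation remains globally well posed under a general multiplicative noise. To our knowledge this has been open even for $g(x,\theta)\,dW$, with a smooth nonlinear function $g$ and a single Brownian motion. We first describe the available approaches.

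One approach uses $L^p$ estimates and compactness. In this way R\"ockner, Zhu and Zhu \cite{RZZ15} constructed martingale solutions for all $\alpha\in(0,1)$. Their global well-posedness theory for general multiplicative Wiener noise assumes that
$$
\alpha>\tfrac12 .
$$
The same restriction appears in the uniqueness theory of Brze\'zniak and Motyl \cite{BM} on the whole space.

A second approach starts from local strong solutions. These were constructed in \cite{RZZ14}, where non-explosion with high probability was obtained for linear multiplicative noise. If the noise has the form
$$
g(x)\,dW\qquad\text{or}\qquad c\,\theta\,dW,
$$
a change of unknown produces a random PDE close to the deterministic one. No such reduction is available for general coefficients. A third line of work \cite{CM,JL,BGM} exploits the regularizing effect of rough Kraichnan noise on the Euler and generalized SQG equations. It relies on the non-degeneracy of that noise, and it concerns velocity laws more regular than the SQG law.

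Our starting point is the work of Peng, Yang and Zhai \cite{PYZ} on 2D hydrodynamical systems with L\'evy noise. They cut off the size of the solution and its accumulated dissipation, so that It\^o's inequality for a squared norm has deterministic bounds on its coefficients. They then control the supremum in time by stopping at a first passage time, without the Burkholder--Davis--Gundy inequality. As a result, a gradient noise enters only through its It\^o correction, and the jumps enter only through their second moments. Their theorem does not apply to the critical SQG equation, because the trilinear form is unbounded on the energy space $H^{1/2}$.

We apply their procedure to the square of a norm of the form
$$
\Big(\iint\frac{|\theta(x)-\theta(y)|^p}{|x-y|^{6}}\,dx\,dy\Big)^{1/p}.
$$
If $\|\theta\|_{L^\infty}$ is cut off at a level $m$ and $p$ is a large multiple of $m$, the dissipation absorbs both the nonlinearity and the transport noise. This gives a H\"older bound of size $\exp(Cm^3)$. The cut-off cannot be removed by a maximum principle, and the usual Moser iteration diverges because of the jumps. It does give $\|\theta\|_{L^q}\lesssim q^{1/20}$ for all $q$. Together, the two estimates yield $\|\theta\|_{L^\infty}\lesssim m^{1/5}$, so with high probability the cut-off is never reached.

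Several ingredients are borrowed. Lemma \ref{lem point} is a variant of the nonlinear lower bounds of Constantin and Vicol \cite{CV}. Their use on finite differences, to propagate a H\"older exponent of order $1/\|\theta\|_{L^\infty}$, is due to Constantin, Tarfulea and Vicol \cite{CTV}. Our functional is an integrated form of their argument to which It\^o's formula applies. Uniqueness through $H^{-1/2}$ and a $\BMO$ commutator follows Marchand \cite{Mar}, and the kernel computation for transport noise in a negative norm is in the spirit of \cite{CM}. For Moser iteration with Wiener noise see \cite{DG}.

Section \ref{Sec 2} contains the assumptions and the main result. Section \ref{Sec 3} contains the proof.

\section{Preliminaries and Main Result}\label{Sec 2}

Fix $T>0$ and a filtered probability space $(\Omega,\cF,\{\cF_t\},\mP)$ with the usual conditions. It carries independent $\{\cF_t\}$-Brownian motions $B^k,W^k$, $k\geq1$, and an $\{\cF_t\}$-Poisson random measure $\eta$ on a Polish space $\cZ$, with $\sigma$-finite intensity $\nu$. The compensated measure is denoted by $\widetilde\eta$.

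Let $\mT^2=\mR^2/\mZ^2$. Functions on $\mT^2$ are identified with periodic functions on $\mR^2$. We write $|\cdot|_p$ for the norm of $L^p(\mT^2)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $\bar v$ for the mean of $v$, and $\delta_hv(x)=v(x+h)-v(x)$. The same symbols are used for functions with values in a Hilbert space. Put
$$
\Lambda=(-\Delta)^{1/2},\qquad R=\nabla\Lambda^{-1},\qquad R^\perp=\nabla^\perp\Lambda^{-1},
$$
where $R$ and $R^\perp$ vanish on constants. We study the equation
\begin{equation}\label{SQG}
\left\{\begin{aligned}
&d\theta+(\Lambda\theta+u\cdot\nabla\theta)\,dt
=f(x,\theta,u)\,dt+\sum_k\sigma_k\cdot\nabla\theta\circ dB^k+\sum_k\Psi_k(x,\theta,u)\,dW^k\\
&\qquad\qquad+\int_{\{\varrho\leq1\}}G(x,\theta(t-),z)\,\widetilde\eta(dz,dt)
+\int_{\{\varrho>1\}}G(x,\theta(t-),z)\,\eta(dz,dt),\\
&u=R^\perp\theta,\qquad\theta(0)=\theta_0 .
\end{aligned}\right.
\end{equation}
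The function $\varrho$ measures the size of a jump and is introduced in Condition \ref{con G}. We abbreviate the coefficients to $f(\theta)$, $\Psi(\theta)$ and $G(\theta,z)$.

\begin{con}\label{con s}
The vector fields $\sigma_k$ are divergence free, and for some $\gamma\in(\frac12,1)$:
\begin{itemize}
\item[(T1)] $\sigma=(\sigma_k)_{k\geq1}\in C^\gamma(\mT^2;\ell^2(\mR^2))$;
\item[(T2)] the distribution $b=\dv\sum_k\sigma_k\otimes\sigma_k$ belongs to $C^{2\gamma-1}(\mT^2;\mR^2)$.
\end{itemize}
\end{con}

\begin{Rem}
Condition \ref{con s} allows $\sigma=0$ and every divergence free $\sigma\in C^2(\mT^2;\ell^2)$. It also allows the Kraichnan family
$$
|k|^{-2-\gamma}k^\perp\cos(2\pi k\cdot x),\qquad|k|^{-2-\gamma}k^\perp\sin(2\pi k\cdot x),\qquad k\in\mZ^2\setminus\{0\},
$$
for which $b=0$. In particular, the exponent $\gamma=2/3$ associated with the Kolmogorov spectrum (see \cite{AV}) is covered.
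\end{Rem}

Let $\widetilde\Lambda v=\Lambda v+\bar v$. We use the Gelfand triple
$$
V=H^{1/2}(\mT^2)\subset H=H^{-1/2}(\mT^2)\subset V'=H^{-3/2}(\mT^2),
$$
with $\|v\|_V=|\widetilde\Lambda^{1/2}v|_2$ and $(g,v)_H=\langle g,\widetilde\Lambda^{-1}v\rangle$. Then $V\subset L^4$, $L^{4/3}\subset H$, and
\begin{equation}\label{interp}
|v|_2^2\leq\|v\|_H\|v\|_V .
\end{equation}
Multiplication by a H\"older function of exponent greater than $1/2$ is bounded on $V$, as one sees from the Gagliardo seminorm. Hence the formulas
$$
\cT_kv=\dv(\sigma_kv),\qquad\langle\cM v,\varphi\rangle=-\frac12\sum_k\langle\cT_kv,\sigma_k\cdot\nabla\varphi\rangle
$$
define bounded operators $\cT:V\to\ell^2(H)$ and $\cM:V\to V'$. The operator $\cM=\frac12\sum_k\cT_k^2$ is the Stratonovich correction.

\begin{definition}\label{def}
An adapted process $\theta$ is a solution of (\ref{SQG}) if, almost surely,

(S1) $\theta\in D([0,T],H)\cap L^\infty([0,T],L^2)\cap L^2([0,T],V)$, where $D$ denotes c\`adl\`ag paths;

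(S2) for all $t\in[0,T]$, in $V'$,
\begin{align*}
\theta(t)={}&\theta_0+\int_0^t\big[-\Lambda\theta-\dv(u\theta)+\cM\theta+f(\theta)\big]ds
+\sum_k\int_0^t\cT_k\theta\,dB^k+\sum_k\int_0^t\Psi_k(\theta)\,dW^k\\
&+\int_0^t\!\!\int_{\{\varrho\leq1\}}G(\theta(s-),z)\,\widetilde\eta(dz,ds)
+\int_0^t\!\!\int_{\{\varrho>1\}}G(\theta(s-),z)\,\eta(dz,ds).
\end{align*}
Solutions on $[0,\varsigma]$, for a stopping time $\varsigma\leq T$, are defined in the same way.
\end{definition}

\begin{con}\label{con G}
The map $\Phi=(f,\Psi):\mT^2\times\mR^3\to\mR\oplus\ell^2$ is $C^1$. The map $G:\mT^2\times\mR\times\cZ\to\mR$ is measurable, and $G(\cdot,\cdot,z)$ is $C^1$ for each $z$. There are a constant $L$ and a measurable $\varrho:\cZ\to[0,\infty)$ such that:
\begin{itemize}
\item[(H1)] (Lipschitz) $|\nabla_U\Phi(x,U)|\leq L$ and $|\partial_yG(x,y,z)|\leq\varrho(z)$;
\item[(H2)] (Growth) $|\Phi|+|\nabla_x\Phi|\leq L(1+|U|)$ and $|G|+|\nabla_xG|\leq\varrho(z)(1+|y|)$;
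\item[(H3)] $\int_\cZ(\varrho^2\wedge1)\,d\nu<\infty$.
\end{itemize}
\end{con}

For example, the noise may be $\sum_{j\leq d}g_j(x,\theta(t-))\,dZ^j$, where $Z$ is any L\'evy process in $\mR^d$ and the $g_j$ satisfy the assumptions made on $\Phi$.

Let $\|v\|_*=|\bar v|+\|v\|_{\BMO}$, and let $\VMO$ be the closure of $C^\infty(\mT^2)$ in this norm. The main result is the following.

\begin{thm}\label{main}
Assume Conditions \ref{con s} and \ref{con G}. Let $2\leq p_0<\infty$, and let $\theta_0$ be an $\cF_0$-measurable random variable with values in the Besov space $B^{2/p_0}_{p_0,p_0}(\mT^2)$. Then (\ref{SQG}) has a unique solution $\theta$ on $[0,T]$. Moreover:
\begin{itemize}
\item[(i)] Almost surely, $\theta\in D([0,T],\VMO)$, and $\theta\in D([t_0,T],C^a)$ for all $t_0>0$ and $a<1$.
\item[(ii)] Suppose that $\sigma$, $\Phi$ and $G(\cdot,\cdot,z)$ are $C^\infty$, and that each derivative of $G(\cdot,\cdot,z)$ is bounded on compact sets by a constant times $\varrho(z)$. Then, almost surely, $\theta\in D([t_0,T],H^n)$ for all $t_0>0$ and all $n$.
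\item[(iii)] If initial values $\theta_{0,j}$ as above converge to $\theta_0$ in $L^2$ in probability, then the corresponding solutions satisfy $\sup_{t\leq T}\|\theta_j(t)-\theta(t)\|_H\to0$ in probability.
\end{itemize}
\end{thm}

\begin{Rem}
The spaces $B^{2/p_0}_{p_0,p_0}$ are critical for the scaling $\theta(\lambda t,\lambda x)$. Their union contains $H^1$, every $C^a$ with $a>0$, and every $B^{2/p}_{p,q}$ with $1\leq p,q<\infty$. Definition \ref{def} asks for no energy inequality and no moment. Thus every finite energy martingale solution with such an initial value is the regular solution of Theorem \ref{main}.

The same scaling replaces $\sigma$ by $\lambda^{-1/2}\sigma(\lambda\,\cdot)$, and so multiplies its $C^\gamma$ seminorm by $\lambda^{\gamma-1/2}$. Hence $\gamma>1/2$ is the whole subcritical range. We make no claim for $\gamma\leq1/2$, or for initial values that are only in $L^2$.
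\end{Rem}

\section{Proof of Theorem \ref{main}}\label{Sec 3}

Until the last paragraph of the proof, we assume that $\varrho$ is bounded. Then $\int\varrho^2d\nu<\infty$. After adding $\int_{\{\varrho>1\}}G\,d\nu$ to $f$, which preserves Condition \ref{con G}, we may write the two jump terms as one integral against $\widetilde\eta$ over $\cZ$.

\medskip
{\bf Notations:}

$J_\eps$, $0<\eps\leq1$, is convolution with a standard nonnegative mollifier $j_\eps$. Constants $C$ may depend on $T$ and on the coefficients. They do not depend on $\eps$, $p$ or $m$ unless we say so. A family of real random variables $X^\eps\geq0$ is \emph{tight} if $\sup_\eps\mP(X^\eps>\lambda)\to0$ as $\lambda\to\infty$. A real c\`adl\`ag process $X$ \emph{has drift} $\beta$ if $X-\int\beta\,dt$ is, up to its initial value, a local martingale.

Besides standard Sobolev and product inequalities, we use the following facts.
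\begin{itemize}
\item[(F1)] $|Rv|_p\leq Cp|v|_p$ for $p\geq2$, and $R$ is bounded on $\BMO$ and on $C^a$, $0<a<1$. Also $|[g,R]v|_2\leq C\|g\|_{\BMO}|v|_2$ (the periodic form of the theorem of \cite{CRW}).
\item[(F2)] $\|v-J_\rho v\|_*$ is at most $C$ times the supremum of the mean oscillation of $v$ over discs of radius at most $C\rho$ \cite{Sar}.
\item[(F3)] An integral operator on $L^2(\mT^2)$ whose kernel is bounded by $C|x-y|^{-s}$, $s<2$, is compact. If $K$ is compact on $L^2$ and $\kappa>0$, then $|\langle Kv,v\rangle|\leq\kappa|v|_2^2+C_{K,\kappa}\|v\|_H^2$. This follows by splitting $v$ into high and low frequencies.
\item[(F4)] Consider an equation in a Gelfand triple $V_1\subset H_1\subset V_1'$ of Hilbert spaces, driven by Brownian motions and $\widetilde\eta$. Suppose that its drift $A:V_1\to V_1'$ and its noise coefficient $S:V_1\to\ell^2(H_1)\oplus L^2(\nu;H_1)$ are Lipschitz, and that for some $c>0$
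$$
2(A(v)-A(v'),v-v')_{H_1}+\|S(v)-S(v')\|^2\leq-c\|v-v'\|_{V_1}^2+C\|v-v'\|_{H_1}^2 .
$$
Then each $\cF_0$-measurable initial value in $H_1$ gives a unique solution in $D([0,T],H_1)\cap L^2([0,T],V_1)$ \cite{Gy,BLZ}. It\^o's formula for $\|\cdot\|_{H_1}^2$ holds for every process in $L^2([0,T],V_1)$ that is the sum of an $H_1$-valued initial value, the integral of a process in $L^2([0,T],V_1')$, and a locally square integrable $H_1$-valued martingale \cite{GK}.
\end{itemize}

{\bf Main ideas:}

{\it Step 1: Cutting-off argument.} Lemma \ref{lem cut} turns a drift inequality, valid up to a cut-off time, into a bound in probability. We use it first to construct smooth approximations $\theta^\eps$ (Lemma \ref{lem app}).

{\it Step 2: Energy estimation.} We estimate all the $L^q$ norms (Lemma \ref{lem Moser}) and the two-point functionals (Lemma \ref{lem two}), keeping track of the dependence on the exponents.

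{\it Step 3: Local bounds.} A cut-off in a critical norm controls $\theta^\eps$ for a short time, and shows that it becomes H\"older continuous uniformly in $\eps$ (Proposition \ref{prop loc}).

{\it Step 4: Global existence.} The two estimates of Step 2 remove the cut-off on $[0,T]$ (Proposition \ref{prop glob}), and higher regularity follows (Proposition \ref{prop reg}). Finally, a cut-off of the accumulated dissipation shows that $\theta^\eps$ converges and that every solution is its limit (Proposition \ref{prop conv}).

\medskip
The first lemma isolates the device used in \cite[Proposition 3.2]{PYZ}. It is a form of Lenglart's inequality \cite{Len}.

\begin{lemma}\label{lem cut}
Let $X\geq0$ be a c\`adl\`ag adapted process on $[t_0,T]$ with drift $\beta$. Let $\tau\in[t_0,T]$ be a stopping time and $\Omega_0\in\cF_{t_0}$. Suppose that $\beta\leq\alpha X+\zeta$ on $(t_0,\tau)$, where $\alpha,\zeta\geq0$ are progressive, and that for constants $A,B$,
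$$
\int_{t_0}^\tau\alpha\,dt\leq A,\qquad X(t_0)+\int_{t_0}^\tau\zeta\,dt\leq B\qquad\text{on }\Omega_0 .
$$
Then, for $\lambda>0$,
$$
\mP\Big(\Omega_0\cap\Big\{\sup_{t_0\leq t\leq\tau}X(t)>\lambda\Big\}\Big)\leq\frac{e^AB}{\lambda}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem cut}]
The process $Y(t)=\exp(-\int_{t_0}^t\alpha\,ds)X(t)$ has drift at most $\zeta$ before $\tau$. Let $\tau'=\inf\{t\geq t_0:X(t)>\lambda\}$. Localization and Fatou's lemma give $\mE[1_{\Omega_0}Y(\tau\wedge\tau')]\leq B$. On the event in question, $\tau'\leq\tau$, and $Y(\tau')\geq e^{-A}\lambda$ by right continuity.
\end{proof}

Note that the supremum includes the value at $\tau$, after a possible jump.

Let $\sigma^\eps=J_\eps\sigma$, and define $b^\eps,\cT^\eps,\cM^\eps$ from $\sigma^\eps$. On functions of $(x,y)$, let
$$
\mathbf T_k=\sigma_k^\eps(x)\cdot\nabla_x+\sigma_k^\eps(y)\cdot\nabla_y .
$$
This is a divergence free vector field. If $w$ is a function of $h=y-x$, then
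\begin{equation}\label{TT}
\sum_k\mathbf T_k^2w=\sum_k\delta_h\sigma_k^\eps\otimes\delta_h\sigma_k^\eps:\nabla^2w+\delta_hb^\eps\cdot\nabla w .
\end{equation}

\begin{lemma}\label{lem tr}
As $\eps\to0$, $\cT^\eps\to\cT$ and $\cM^\eps\to\cM$ in operator norm. Moreover,
\begin{equation}\label{sig}
\sum_k|\delta_h\sigma_k^\eps|^2+|h|\,|\delta_hb^\eps|\leq C|h|^{2\gamma},
\end{equation}
and for every $\kappa>0$ and $v\in V$,
\begin{equation}\label{Q}
2(\cM v,v)_H+\sum_k\|\cT_kv\|_H^2\leq\kappa|v|_2^2+C_\kappa\|v\|_H^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem tr}]
The first assertion holds because $\sigma^\eps\to\sigma$ in $C^{\gamma'}$ for $\frac12<\gamma'<\gamma$. As in \cite{CET}, write $b^\eps=J_\eps b-\dv r_\eps$, where
$$
r_\eps(x)=\frac12\sum_k\iint j_\eps(x-y)j_\eps(x-y')\big(\sigma_k(y)-\sigma_k(y')\big)^{\otimes2}dy\,dy'.
$$
Then $|\nabla^ir_\eps|\leq C\eps^{2\gamma-i}$ for $i=1,2$. Hence $b^\eps\to b$ uniformly, and
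$$
|\delta_h\dv r_\eps|\leq C\min\{\eps^{2\gamma-1},|h|\eps^{2\gamma-2}\}\leq C|h|^{2\gamma-1}.
$$
This proves (\ref{sig}).

The kernel $\cG$ of $\widetilde\Lambda^{-1}$ is even and smooth away from $0$, with $|\nabla^i\cG(h)|\leq C|h|^{-1-i}$ near $0$. For smooth $v$,
\begin{align*}
2(\cM^\eps v,v)_H+\sum_k\|\cT_k^\eps v\|_H^2
&=\frac12\sum_k\iint\cG(y-x)\,\mathbf T_k^2[v(x)v(y)]\,dx\,dy\\
&=\frac12\sum_k\iint v(x)v(y)\,\mathbf T_k^2\cG\,dx\,dy .
\end{align*}
To justify the two integrations by parts, remove $\{|h|<\rho\}$. On its boundary, which has measure $O(\rho)$, the normal component of $\mathbf T_k$ is $O(\rho)$, while $\cG$ and $\mathbf T_k\cG$ are $O(\rho^{-1})$. So the boundary terms vanish as $\rho\to0$.

By (\ref{TT}) and (\ref{sig}), the last kernel is bounded by $C|h|^{2\gamma-3}$, and it converges pointwise off the diagonal as $\eps\to0$. Since $3-2\gamma<2$, (F3) gives (\ref{Q}) for smooth $v$. The general case follows by density.
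\end{proof}

We approximate (\ref{SQG}) by
\begin{equation}\label{app}
\left\{\begin{aligned}
d\theta={}&\big[\eps\Delta\theta-\Lambda\theta-u\cdot\nabla\theta+\cM^\eps\theta+J_\eps f(\theta)\big]dt
+\sum_k\cT_k^\eps\theta\,dB^k\\
&+\sum_kJ_\eps\Psi_k(\theta)\,dW^k+\int_\cZ J_\eps G(\theta(t-),z)\,\widetilde\eta(dz,dt),\\
\theta(0)={}&J_\eps\theta_0 .
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{lem app}
Equation (\ref{app}) has a solution $\theta^\eps$ whose paths lie in $D([0,T],H^n)$ for every $n$. For $M,\lambda>0$,
\begin{equation}\label{energy}
\mP\Big(|\theta_0|_2\leq M,\ \sup_{t\leq T}|\theta^\eps|_2^2+\int_0^T\big(\|\theta^\eps\|_V^2+\eps|\nabla\theta^\eps|_2^2\big)dt>\lambda\Big)\leq\frac{C(1+M^2)}\lambda .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem app}]
Fix an integer $n\geq2$. Since $\cT_k^\eps$ is antisymmetric on $L^2$,
\begin{equation}\label{dc}
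2(\cM^\eps v,v)_{H^n}+\sum_k\|\cT_k^\eps v\|_{H^n}^2
=\frac12\sum_k\big\langle[\cT_k^\eps,[\cT_k^\eps,(1-\Delta)^n]]v,v\big\rangle\leq C_{n,\eps}\|v\|_{H^n}^2 .
\end{equation}
The inequality holds because the double commutator is a differential operator of order at most $2n$. If $\sigma$ is smooth, the constant does not depend on $\eps$.

Multiply the nonlinearity in (\ref{app}) by $\phi_m(\|\theta\|_{H^n})$, where $\phi_m$ is Lipschitz with values in $[0,1]$, equals $1$ on $[0,m]$, and vanishes on $[m+1,\infty)$. The resulting map is globally Lipschitz from $H^n$ to $H^{n-1}$. So (F4) applies in the triple $H^{n+1}\subset H^n\subset H^{n-1}$.

The nonlinearity and the transport noise do not contribute to $d|\theta|_2^2$. Therefore
$$
X=1+|\theta|_2^2+2\int_0^t\big(|\Lambda^{1/2}\theta|_2^2+\eps|\nabla\theta|_2^2\big)ds
$$
has drift at most $CX$, and Lemma \ref{lem cut} gives (\ref{energy}) uniformly in $m$. In particular, for fixed $\eps$, the integral $\int_0^T|\theta|_4^4\,dt$ is bounded in probability uniformly in $m$. Next,
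$$
2|(\dv(u\theta),\theta)_{H^n}|\leq C_n|\theta|_4\|\theta\|_{W^{n,4}}\|\theta\|_{H^{n+1}}
\leq\eps\|\theta\|_{H^{n+1}}^2+C_{n,\eps}|\theta|_4^4\|\theta\|_{H^n}^2 .
$$
So $X=1+\|\theta\|_{H^n}^2$ has drift at most $C_{n,\eps}(1+|\theta|_4^4)X$. Apply Lemma \ref{lem cut}, stopping when $\int_0^t|\theta|_4^4\,ds$ reaches a large level. It shows that $\mP(\sup_{t\leq T}\|\theta\|_{H^n}\geq m)\to0$ as $m\to\infty$.

By uniqueness, the solutions for different $m$ and $n$ agree until one of the cut-offs is reached. They therefore define $\theta^\eps$.
\end{proof}

Let $\Xi(t,\theta)$ be a smooth function on $[0,T]\times H^4$ whose derivatives are bounded on bounded sets. By It\^o's formula in $H^4$, the process $\Xi(t,\theta^\eps(t))$ has drift $(\partial_t+\cL_0+\cL_1)\Xi$, where
\begin{align*}
\cL_0\Xi={}&\Xi'[\eps\Delta\theta-\Lambda\theta-u\cdot\nabla\theta+\cM^\eps\theta]+\frac12\sum_k\Xi''[\cT_k^\eps\theta,\cT_k^\eps\theta],\\
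\cL_1\Xi={}&\Xi'[J_\eps f]+\frac12\sum_k\Xi''[J_\eps\Psi_k,J_\eps\Psi_k]
+\int_\cZ\big(\Xi(\theta+J_\eps G)-\Xi(\theta)-\Xi'[J_\eps G]\big)\,d\nu .
\end{align*}

The next lemma replaces the maximum principle.

\begin{lemma}\label{lem Moser}
Let $t_0\in[0,T)$, $M>0$ and $\Omega^\eps=\{|\theta^\eps(t_0)|_\infty\leq M\}$. Then the family
$$
1_{\Omega^\eps}\,\sup_{q\geq2}\ \sup_{t_0\leq t\leq T}q^{-1/20}|\theta^\eps(t)|_q
$$
is tight.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem Moser}]
Write $\theta=\theta^\eps$ and $n_p=(1+|\theta|_p^p)^{1/p}$. Let $p\geq4$ be a power of $2$, and put $v=\theta^{p/2}$. The transport terms preserve $|\theta|_p^p$. The inequality $\Lambda v\leq\frac p2\theta^{p/2-1}\Lambda\theta$ of \cite{CC} therefore gives
$$
\cL_0|\theta|_p^p\leq-2|\Lambda^{1/2}v|_2^2 .
$$
By (H2) and (F1), $|J_\eps\Phi(\theta)|_p\leq Cp\,n_p$ and $|J_\eps G(\theta,z)|_p\leq2\varrho(z)n_p$. So $f$ and $\Psi$ contribute at most $Cp^4n_p^p$ to the drift of $n_p^p$. By Taylor's formula, the jumps with $\varrho\leq1/200$ contribute at most
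$$
4p^2\int_{\{\varrho\leq1/200\}}(1+2\varrho)^p\varrho^2\,d\nu\ n_p^p\leq Cp^2(1.01)^pn_p^p .
$$

The remaining jumps occur at a finite rate. We discount them by setting
$$
\Pi(t)=(1+2\sup\varrho)^{-\eta((0,t]\times\{\varrho>1/200\})},\qquad X_p=\Pi\,n_p .
$$
By Minkowski's inequality, $X_p$ does not increase at such a jump. The term $-p\langle\theta^{p-1},J_\eps G\rangle$, integrated over $\{\varrho>1/200\}$, is at most $Cp\,n_p^p$. Thus, with $N_p=Cp^4(1.01)^p\geq1$, the drift of $X_p^p$ is at most
$$
\Pi^p\big[-2|\Lambda^{1/2}v|_2^2+N_p(1+|v|_2^2)\big].
$$
Splitting the Fourier series at frequency $N_p$ gives $|v|_2^2\leq N_p^{-1}|\Lambda^{1/2}v|_2^2+CN_p^2|v|_1^2$. Since $1+|v|_1^2\leq n_{p/2}^p$ and $(1.01)^3<2^{1/20}$, we obtain
\begin{equation}\label{moser}
\text{drift of }X_p^p\ \leq\ Cp^{12}\,2^{p/20}X_{p/2}^p .
\end{equation}

Let $p_j=2^j$ and $S_j=\sup_{[t_0,T]}X_{p_j}$. For $K\geq1+M$, define
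$$
K_1=K,\qquad K_j=2^{1/20}(Kp_j^{13})^{1/p_j}K_{j-1}\quad(j\geq2).
$$
Then $K_j\leq CK^{3/2}p_j^{1/20}$. Apply Lemma \ref{lem cut} to $X_{p_j}^{p_j}$, stopping when $X_{p_{j-1}}$ exceeds $K_{j-1}$. By (\ref{moser}),
$$
\mP\big(\Omega^\eps,\ S_{j-1}\leq K_{j-1},\ S_j>K_j\big)\leq Cp_j^{12}2^{p_j/20}\Big(\frac{K_{j-1}}{K_j}\Big)^{p_j}=\frac C{Kp_j}.
$$
Hence $S_j\leq K_j$ for all $j$ on $\Omega^\eps$, outside an event of probability at most $\mP(S_1>K)+C/K$. By (\ref{energy}), this tends to $0$ as $K\to\infty$, uniformly in $\eps$. The lemma follows because $\Pi(T)>0$ does not depend on $\eps$ and $|\theta|_q$ increases with $q$.
\end{proof}

For a smooth periodic function $\varphi$, let
$$
D[\varphi](x)=2\varphi\Lambda\varphi-\Lambda(\varphi^2)=\frac1{2\pi}\int_{\mR^2}\frac{(\varphi(x+y)-\varphi(x))^2}{|y|^3}\,dy .
$$

\begin{lemma}\label{lem point}
Let $\theta$ be smooth, $u=R^\perp\theta$ and $a\in[0,1)$. Suppose that $\|\theta\|_*\leq m$ if $a=0$, and that $\|\theta\|_{C^a}\leq m$ if $a>0$. For $h\neq0$, put
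$$
S=|\delta_h\theta|+|\delta_hu|,\qquad\Gamma=\Big(\frac S{m|h|}\Big)^{1/(1-a)} .
$$
Then $D[\delta_h\theta]\geq c_aS^2\Gamma$ pointwise, where $c_a>0$ depends only on $a$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem point}]
The function $\varphi=\delta_h\theta$ has mean zero, so
$$
\varphi=\int_0^\infty\Lambda e^{-t\Lambda}\varphi\,dt,\qquad\delta_hu=\int_0^\infty\nabla^\perp e^{-t\Lambda}\varphi\,dt .
$$
By the formula for the Poisson kernel, both integrands are convolutions $k_t*\varphi$ on $\mR^2$, with $k_t=t^{-3}k(\cdot/t)$, $\int k=0$ and $|k|+|\nabla k|\leq C(1+|y|)^{-3}$. The Cauchy--Schwarz inequality gives
$$
|k_t*\varphi|\leq C\Big(\int|k_t|^2|y|^3dy\Big)^{1/2}D[\varphi]^{1/2}\leq Ct^{-1/2}D[\varphi]^{1/2}.
$$
On the other hand,
$$
|k_t*\varphi|\leq|h|\,|\nabla k_t*\theta|_\infty\leq C_am|h|\,t^{a-2}.
$$
For the last step, subtract from $\theta$ its mean over the disc of radius $t$ about the point of evaluation, and sum over dyadic annuli.

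Using the first bound for $t<\rho$ and the second for $t>\rho$, we get
$$
S\leq C(\rho D[\varphi])^{1/2}+C_am|h|\rho^{a-1}.
$$
If $S>0$, choose $\rho$ so that the last term equals $S/2$.
\end{proof}

For an even integer $p\geq8$ and a weight $w$ on $\mR^2\setminus\{0\}$, define the norm
$$
\cN_{p,w}(\theta)=\Big(|\bar\theta|^p+\int_{\mR^2}\int_{\mT^2}|\delta_h\theta|^p\,w(h)\,dx\,dh\Big)^{1/p}.
$$
Let $w_0=|h|^{-4}$ and $w_1=|h|^{-4}+|h|^{-6}$. Let $\cW$ be the set of $C^2$ weights with
$$
w_0\leq w\leq w_1,\qquad|h||\nabla w|+|h|^2|\nabla^2w|\leq100\,w .
$$
It contains $w_0$ and $w_1$. If $Q,Q'$ are intersecting discs with radii in $[r/2,r]$, $r\leq1/2$, Jensen's inequality gives
\begin{equation}\label{osc}
\frac1{|Q||Q'|}\int_Q\int_{Q'}|\theta(x)-\theta(y)|\,dx\,dy\leq C\Big(r^4\inf_{|h|\leq4r}w(h)\Big)^{-1/p}\cN_{p,w}(\theta).
\end{equation}
Also $|\theta-\bar\theta|_p\leq\cN_{p,w}(\theta)$ whenever $w\geq1$ on the unit disc. Hence, for $w\in\cW$,
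\begin{equation}\label{emb}
|\theta|_p+\|\theta\|_*\leq C_1\cN_{p,w}(\theta),\qquad\|\theta\|_{C^{2/p}}\leq Cp\,\cN_{p,w_1}(\theta).
\end{equation}
The second bound follows by summing (\ref{osc}) over dyadic radii. Finally, set
$$
a^+=1-(2-2\gamma)(1-a),\qquad a\in[0,1].
$$

\begin{lemma}\label{lem two}
There is $C_0\geq8$ such that the following hold for smooth $\theta$, with $\cN=\cN_{p,w}(\theta)$.
\begin{itemize}
\item[(a)] Let $w\in\cW$, $p\geq C_0$ and $\|\theta\|_*\leq p/C_0$. Then $\Xi=(1+\cN^p)^{2/p}$ satisfies
$$
(\cL_0+\cL_1)\Xi\leq Cp^3\,\Xi .
$$
\item[(b)] Under the same hypotheses, $\widetilde\Xi=(1+t^{p+1}\cN^p)^{2/p}$ satisfies
$$
(\partial_t+\cL_0+\cL_1)\widetilde\Xi\leq C_p\,\widetilde\Xi,\qquad0<t\leq T .
$$
\item[(c)] Let $0<a<1$, $0<s<a^+$, $(a^+-s)p\geq1$ and $w=|h|^{-2-sp}$. If $\|\theta\|_{C^a}\leq m$, then the inequality in (b) holds with a constant depending on $a,s,p,m$.
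\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem two}]
Let $\chi=1$ in (a), and $\chi=t^{p+1}$ in (b) and (c). Put $Y=1+\chi\cN^p$ and $\varphi=\delta_h\theta$. Note that $\cN^p$ is a continuous polynomial on $H^4$. In (b) and (c), constants may depend on the parameters listed there.

\emph{The operator $\cL_1$.} The function $Y^{2/p}$ is the square of an $L^p$ norm of an affine function of $\theta$. By H\"older's inequality, at every base point,
$$
|(Y^{2/p})'[g]|\leq2Y^{1/p}\chi^{1/p}\cN_{p,w}(g),\qquad
\sum_k(Y^{2/p})''[g_k,g_k]\leq2p\,\chi^{2/p}\cN_{p,w}\big((g_k)_k\big)^2 .
$$
By (H1) and (H2),
$$
|\delta_h\Phi(\theta)|\leq C(1+|\theta|+|u|)(|h|\wedge1)+L(|\delta_h\theta|+|\delta_hu|).
$$
The operators $R^\perp$ and $J_\eps$ commute with $\delta_h$, and $\int(|h|\wedge1)^pw\,dh\leq C$. So (F1) gives the first of the following bounds, and the second is proved in the same way:
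$$
\cN_{p,w}(J_\eps\Phi(\theta))\leq Cp(1+\cN),\qquad\cN_{p,w}(J_\eps G(\theta,z))\leq C\varrho(z)(1+\cN).
$$
With Taylor's formula for the jump term and $\int\varrho^2d\nu<\infty$, we conclude that $\cL_1Y^{2/p}\leq Cp^3Y^{2/p}$.

\emph{The operator $\cL_0$.} Since $y\mapsto y^{2/p}$ is increasing and concave, it remains to prove that
\begin{equation}\label{goal}
(\partial_t+\cL_0)Y\leq CY .
\end{equation}
The mean $\bar\theta$ is unaffected by $\cL_0$, and the contribution of $\eps\Delta$ is nonpositive. Because $\int(\varphi^2)^{p/2-1}\Lambda(\varphi^2)\,dx\geq0$, Lemma \ref{lem point} gives
$$
p\int\varphi^{p-1}\Lambda\varphi\,dx\geq\frac p2\int\varphi^{p-2}D[\varphi]\,dx\geq\frac{c_ap}2\int\varphi^p\,\Gamma\,dx .
$$
In the variables $x$ and $y=x+h$, the nonlinearity and the transport noise contribute to $\cL_0\cN^p$ the term
$$
\iint w\Big[-u(x)\cdot\nabla_x-u(y)\cdot\nabla_y+\frac12\sum_k\mathbf T_k^2\Big]\varphi^p
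=\iint\varphi^p\Big[\delta_hu\cdot\nabla w+\frac12\sum_k\mathbf T_k^2w\Big].
$$
There are no boundary terms. Indeed, near $h=0$ the functions $\varphi$, $\mathbf T_k\varphi$, $\delta_hu$ and $\delta_h\sigma_k^\eps$ are $O(|h|)$ and $|h|^{p+2}w\to0$, while $|h|w\to0$ at infinity.

Let $\mu$ be such that $|h||\nabla w|+|h|^2|\nabla^2w|\leq\mu w$. By (\ref{TT}), (\ref{sig}) and $S/|h|=m\Gamma^{1-a}$,
\begin{equation}\label{key}
\cL_0\cN^p\leq\iint\varphi^p\,w\Big[-\frac{c_ap}2\,\Gamma+\mu m\,\Gamma^{1-a}+C\mu|h|^{2\gamma-2}\Big]dx\,dh .
\end{equation}

\emph{Case (a).} Take $a=0$, $m=p/C_0$ and $\mu=100$. If $C_0\geq400/c_0$, the bracket in (\ref{key}) is at most
$$
-\frac{c_0p}4\,\Gamma+C_2|h|^{2\gamma-2}=-\frac{c_0C_0}4\,\frac S{|h|}+C_2|h|^{2\gamma-2},
$$
where $C_2$ does not depend on $C_0$. Require also $C_0\geq4C_2/c_0$ and $(2\gamma-1)C_0\geq6$. Then the bracket can be positive only where $|\varphi|\leq S\leq|h|^{2\gamma-1}$. Separating $|h|\leq1$ from $|h|>1$, we find
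$$
\cL_0\cN^p\leq2C_2\int_{|h|\leq1}|h|^{(2\gamma-1)p+2\gamma-8}\,dh+C_2\,\cN^p\leq CY .
$$

\emph{Cases (b) and (c).} In (b), the second term of the bracket is absorbed as in (a). In (c), it is absorbed up to an additive constant by Young's inequality, since $1-a<1$. As $\chi'=(p+1)\chi/t$, in both cases
$$
(\partial_t+\cL_0)Y\leq C+t^{p+1}\iint\varphi^p\,w\Big[-c\,\Gamma+\frac Ct\big(1+|h|^{2\gamma-2}\big)\Big]dx\,dh .
$$
The region $|h|>1$ contributes at most $C|\theta|_p^p\leq C$; in (b) this uses the John--Nirenberg inequality. For $|h|\leq1$, the bracket can be positive only where $\Gamma\leq Ct^{-1}|h|^{2\gamma-2}$, and there
$$
|\varphi|\leq m|h|\Gamma^{1-a}\leq Ct^{-1}|h|^{a^+}.
$$
So this region contributes at most $C\int_{|h|\leq1}|h|^{pa^++2\gamma-2}w\,dh$. In (b), where $a^+=2\gamma-1$, the integrand is at most $2|h|^{2\gamma-2}$. In (c), it is at most $|h|^{2\gamma-3}$. Both are integrable, which proves (\ref{goal}).
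\end{proof}

We now turn these inequalities into bounds on $\theta^\eps$, starting with short times.

\begin{proposition}\label{prop loc}
For every $\kappa>0$ there are $T_0\in(0,T)$, $a_0>0$ and a compact set $\cC_0\subset\VMO$ with the following property. For each $t_0\in(0,T_0]$ there is $M$ such that, for all $\eps$,
$$
\mP\big(\theta^\eps(t)\in\cC_0\text{ for all }t\leq T_0,\ \ \|\theta^\eps(t_0)\|_{C^{a_0}}\leq M\big)\geq1-4\kappa .
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop loc}]
We first show that
\begin{equation}\label{op}
\lim_{p\to\infty}p^{-1}\cN_{p,w_0}(v)=0\qquad\text{for every }v\in B^{2/p_0}_{p_0,p_0}.
\end{equation}
Let $v_j$, $j\geq0$, be the Littlewood--Paley blocks of $v$, and put $d_j=2^{2j/p_0}|v_j|_{p_0}$. For $p\geq p_0\vee8$ and $2^{-i}\leq|h|<2^{1-i}$, $i\in\mZ$, Bernstein's inequalities give
$$
|h|^{-2/p}|\delta_hv|_p\leq C\sum_j\min\{1,2^{j-i}\}\,2^{-2(j-i)/p}\,d_j .
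$$
The convolution kernel on the right has $\ell^1$ norm at most $Cp$. By Young's inequality and $\ell^{p_0}\subset\ell^p$, we get $\cN_{p,w_0}(v)\leq Cp\|v\|_{B^{2/p_0}_{p_0,p_0}}$. Smooth functions are dense, and they satisfy $\cN_{p,w_0}(v)\leq C\|v\|_{C^1}$. This proves (\ref{op}).

Let $\delta>0$ be small. Choose an even $p\geq C_0\vee\delta^{-1}$ such that $\Omega'=\{\cN_{p,w_0}(\theta_0)\leq\delta p\}$ has probability at least $1-\kappa$. By dominated convergence, there are $\rho_n\in(0,2^{-n}]$ with
$$
\mE\Big[1_{\Omega'}\iint|\delta_h\theta_0|^p\,w_0(h)\frac{\rho_n^2}{\rho_n^2+|h|^2}\,dx\,dh\Big]\leq\kappa2^{-n}.
$$
Set
$$
w=w_0\Big(1+\sum_{n\geq1}\frac{\rho_n^2}{\rho_n^2+|h|^2}\Big).
$$
Differentiating term by term shows that $w\in\cW$. Moreover $|h|^4w(h)\to\infty$ as $h\to0$. By (\ref{osc}) and (F2), $J_\rho v\to v$ in $\|\cdot\|_*$ uniformly on $\{\cN_{p,w}\leq p\}$. This set is therefore relatively compact in $\VMO$. Let $\cC_0$ be its closure.

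Let $\Xi=(1+\cN_{p,w}^p)^{2/p}$. By Markov's inequality, $\Omega_0=\{\Xi(\theta_0)\leq2\delta^2p^2\}$ has probability at least $1-2\kappa$. Also $\Xi(J_\eps\theta_0)\leq\Xi(\theta_0)$. Put
$$
T_0=p^{-3}\wedge(T/2),\qquad\tau=\inf\{t:\|\theta^\eps(t)\|_*>p/C_0\}\wedge T_0 .
$$
We may assume $C_1\geq1$ in (\ref{emb}). Lemmas \ref{lem two}(a) and \ref{lem cut} give
$$
\mP\Big(\Omega_0,\ \sup_{t\leq\tau}\cN_{p,w}(\theta^\eps(t))>\frac p{2C_0C_1}\Big)\leq C\delta^2 .
$$
The constant does not depend on $p$ or $w$, so we may choose $\delta$ at the outset with $C\delta^2\leq\kappa$. On the rest of $\Omega_0$ we have $\|\theta^\eps(\tau)\|_*\leq p/(2C_0)$. By right continuity $\tau=T_0$ there, and $\theta^\eps$ stays in $\cC_0$ on $[0,T_0]$.

Finally, apply Lemmas \ref{lem two}(b) and \ref{lem cut} with the weight $w_1$ and the same $p$ and $\tau$. Since $\widetilde\Xi=1$ at time $0$, the family $\sup_{t\leq\tau}\widetilde\Xi(t,\theta^\eps(t))$ is tight. By (\ref{emb}), the proposition holds with $a_0=2/p$.
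\end{proof}

\begin{proposition}\label{prop glob}
For every $\kappa>0$ and $t_0\in(0,T)$ there are $a\in(0,1)$ and $K<\infty$ such that
$$
\sup_\eps\mP\Big(\sup_{t_0\leq t\leq T}\|\theta^\eps(t)\|_{C^a}>K\Big)\leq6\kappa .
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop glob}]
We may decrease $t_0$ so that Proposition \ref{prop loc} applies. Then $\Omega_1=\{\|\theta^\eps(t_0)\|_{C^{a_0}}\leq M\}$ belongs to $\cF_{t_0}$ and has probability at least $1-4\kappa$. By Lemma \ref{lem Moser}, there is $M'$ such that on $\Omega_1$, outside an event of probability at most $\kappa$,
\begin{equation}\label{Lq}
|\theta^\eps(t)|_q\leq M'q^{1/20}\qquad\text{for all }q\geq2,\ t\in[t_0,T].
\end{equation}

Let $m$ be large, and let $p$ be the least even integer with $p\geq3C_0m$. Put
$$
\tau=\inf\{t\geq t_0:|\theta^\eps(t)|_\infty>m\}\wedge T .
$$
Before $\tau$ we have $\|\theta^\eps\|_*\leq3m\leq p/C_0$. Once $a_0p\geq5$, we also have $\cN_{p,w_1}(\theta^\eps(t_0))\leq CM$ on $\Omega_1$. Lemmas \ref{lem two}(a) and \ref{lem cut} give
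$$
\mP\Big(\Omega_1,\ \sup_{t_0\leq t\leq\tau}\cN_{p,w_1}(\theta^\eps(t))^2>m\,e^{Cp^3T}\Big)\leq\frac{C(1+M^2)}m .
$$
This is at most $\kappa$ for large $m$. So, on an event of probability at least $1-6\kappa$, we have both (\ref{Lq}) and, by (\ref{emb}),
\begin{equation}\label{Hol}
\|\theta^\eps(t)\|_{C^{2/p}}\leq e^{C_3m^3}\qquad\text{for all }t\in[t_0,\tau].
\end{equation}

We claim that $\tau=T$ on this event. Averaging over a disc of radius $r\leq1/2$ gives
$$
|v|_\infty\leq r^{2/p}\|v\|_{C^{2/p}}+r^{-2/q}|v|_q .
$$
Take $v=\theta^\eps(\tau)$, $r=\exp(-C_3m^3p/2)$ and $q=m^4$. Then $r^{-2/q}=e^{C_3p/m}\leq C$, and (\ref{Lq}) and (\ref{Hol}) yield
$$
|\theta^\eps(\tau)|_\infty\leq1+CM'm^{1/5}.
$$
Neither $C$ nor $M'$ depends on $m$ or $\eps$. So the right side is less than $m$ for large $m$. But $\tau<T$ would imply $|\theta^\eps(\tau)|_\infty\geq m$. This proves the claim, and (\ref{Hol}) gives the proposition.
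\end{proof}

Closed balls of $C^a$ are compact in $\VMO$. Thus Propositions \ref{prop loc} and \ref{prop glob} show that, for every $\kappa>0$, there is a compact set $\cC\subset\VMO$ with
\begin{equation}\label{cpt}
\inf_\eps\mP\big(\theta^\eps(t)\in\cC\text{ for all }t\leq T\big)\geq1-\kappa .
\end{equation}

\begin{proposition}\label{prop reg}
For all $t_0\in(0,T)$ and $a\in(0,1)$, the family $\sup_{[t_0,T]}\|\theta^\eps\|_{C^a}$ is tight. Under the assumptions of Theorem \ref{main}(ii), so is $\sup_{[t_0,T]}\|\theta^\eps\|_{H^n}$ for every $n$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop reg}]
Let $a\in(0,1)$, $m>0$, $0<a'<a^+$ and $t_0<T/2$. Choose $s\in(a',a^+)$, and then an even $p\geq8$ with $s-2/p\geq a'$ and $(a^+-s)p\geq1$. For $w=|h|^{-2-sp}$, the norm $\cN_{p,w}$ controls the $C^{a'}$ norm.

Use Lemma \ref{lem two}(c) with $t-t_0$ in place of $t$, and apply Lemma \ref{lem cut}, stopping when $\|\theta^\eps\|_{C^a}$ exceeds $m$. We obtain
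$$
\lim_{\lambda\to\infty}\sup_\eps\mP\Big(\sup_{[2t_0,T]}\|\theta^\eps\|_{C^{a'}}>\lambda\Big)
\leq\sup_\eps\mP\Big(\sup_{[t_0,T]}\|\theta^\eps\|_{C^a}>m\Big).
$$
Every $a>0$ has $a^+>2\gamma-1$. So Proposition \ref{prop glob} gives the first assertion for the exponent $2\gamma-1$. Let $a_*\leq1$ be the supremum of the exponents for which it holds for all $t_0$. The last inequality shows that $a_*\geq a_*^+$. Since $2-2\gamma<1$, this forces $a_*=1$.

For the second assertion, let $n\geq4$ be an integer, $a=1-\frac1{2n}$ and $y=\|\theta\|_{H^n}^2$. Suppose that $\|\theta\|_{C^a}\leq m$, and allow constants to depend on $n$ and $m$. Interpolation between $C^a$ and $C^2\supset H^n$ gives $|\nabla\theta|_\infty+|\nabla u|_\infty\leq C(1+y)^{1/(4n)}$. By the usual commutator estimate,
$$
|(u\cdot\nabla\theta,\theta)_{H^n}|\leq C(|\nabla\theta|_\infty+|\nabla u|_\infty)\,y\leq C(1+y)^{1+1/(4n)} .
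$$
Since $\theta$ and $u$ are bounded, Moser's composition estimate gives $\cL_1y\leq C(1+y)$. The transport noise is controlled by (\ref{dc}), now uniformly in $\eps$. Finally,
$$
\|\theta\|_{H^{n+1/2}}^2\geq y^{1+1/(2n)}|\theta|_2^{-1/n}.
$$
Hence $(\cL_0+\cL_1)y\leq C-c\,y^{1+1/(2n)}$, and so
$$
(\partial_t+\cL_0+\cL_1)(t^{2n+1}y)\leq C+(2n+1)t^{2n}y-c\,(t^{2n}y)^{1+1/(2n)}\leq C .
$$
Lemma \ref{lem cut}, applied from time $t_0$ with the same cut-off as above, completes the proof.
\end{proof}

It remains to compare two solutions. Write
$$
\cA(\theta)=-\Lambda\theta-\dv(\theta R^\perp\theta)+\cM\theta+f(\theta),\qquad\Sigma(\theta)=\big(\cT\theta,\Psi(\theta),G(\theta,\cdot)\big).
$$
We denote the norm of $\ell^2(H)\oplus\ell^2(H)\oplus L^2(\nu;H)$ again by $\|\cdot\|_H$.

\begin{lemma}\label{lem mon}
Let $\cC\subset\VMO$ be compact. For all $\theta_1\in\cC\cap V$ and $\theta_2\in V$, with $v=\theta_1-\theta_2$,
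$$
2\big(\cA(\theta_1)-\cA(\theta_2),v\big)_H+\|\Sigma(\theta_1)-\Sigma(\theta_2)\|_H^2\leq C_\cC(1+\|v\|_V^2)\|v\|_H^2 .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem mon}]
We have $-2(\Lambda v,v)_H\leq-2|v|_2^2+2\|v\|_H^2$. It therefore suffices to bound each remaining term by
$$
C\kappa|v|_2^2+C_{\cC,\kappa}(1+\|v\|_V^2)\|v\|_H^2
$$
for arbitrary $\kappa\in(0,1)$. For the transport noise this is (\ref{Q}).

Let $u_i=R^\perp\theta_i$. Then $u_1\theta_1-u_2\theta_2=u_1v+\theta_2R^\perp v$, and $R^\perp v\cdot Rv=0$ pointwise. So the nonlinearity contributes
$$
2\int v\,u_1\cdot Rv\,dx=\sum_{j=1}^2\langle[u_1^j,R_j]v,v\rangle .
$$
By (F1) and compactness, there are finitely many smooth vector fields such that, for every $\theta_1\in\cC$, $u_1$ is within $\kappa$ of one of them in $\BMO$. The difference contributes at most $C\kappa|v|_2^2$, by (F1). The commutator with a smooth field has kernel $O(|x-y|^{-1})$, so (F3) applies to it.

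Finally, regard $F=(f,\Psi,G)$ as a function of $(x,U)$ with values in $\cK=\mR\oplus\ell^2\oplus L^2(\nu)$. Its derivative $\nabla_UF$ is bounded and continuous, by Condition \ref{con G} and dominated convergence. With $U_1=(\theta_1,u_1)$ and $\mathbf v=(v,R^\perp v)$,
$$
F(\theta_1)-F(\theta_2)=g(\theta_1,v)\,\mathbf v,\qquad g(\theta_1,v)=\int_0^1\nabla_UF(x,U_1-\lambda\mathbf v)\,d\lambda .
$$
The map $g:L^2\times L^2\to L^4(\mT^2;\cK^3)$ is continuous, and $\cC$ is compact in $L^2$. Hence there are $\rho>0$ and finitely many smooth functions $g_i$ such that, whenever $\theta_1\in\cC$ and $|v|_2\leq\rho$, we have $|g(\theta_1,v)-g_i|_4\leq\kappa$ for some $i$. In this case, since $L^{4/3}\subset H$,
$$
\|F(\theta_1)-F(\theta_2)\|_H\leq C\kappa|v|_2+\|g_i\mathbf v\|_H\leq C\kappa|v|_2+C_{\cC,\kappa}\|v\|_H .
$$
If instead $|v|_2>\rho$, then by (\ref{interp})
$$
\|F(\theta_1)-F(\theta_2)\|_H^2\leq C|v|_2^2\leq C\rho^{-2}|v|_2^4\leq C\rho^{-2}\|v\|_V^2\|v\|_H^2 .
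$$
These two bounds control the terms containing $f$, $\Psi$ and $G$.
\end{proof}

\begin{proposition}\label{prop conv}
As $\eps,\eps'\to0$, $\sup_{t\leq T}\|\theta^\eps-\theta^{\eps'}\|_H\to0$ in probability. If $\widetilde\theta$ is a solution of (\ref{SQG}) on $[0,\varsigma]$ with initial value $\theta_0$, then $\sup_{t\leq\varsigma}\|\theta^\eps-\widetilde\theta\|_H\to0$ in probability.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop conv}]
Let $\cA^\eps$ and $\Sigma^\eps$ be the drift and the noise coefficient of (\ref{app}). We have $\|J_\eps g-g\|_H\leq C\eps^{1/2}|g|_2$ and $\|\Delta g\|_{V'}\leq C\|g\|_V$. Together with Lemma \ref{lem tr}, this gives
$$
\|\cA^\eps(\theta)-\cA(\theta)\|_{V'}+\|\Sigma^\eps(\theta)-\Sigma(\theta)\|_H\leq o_\eps(1+\|\theta\|_V),
$$
where the numbers $o_\eps$ are bounded and decrease to $0$ as $\eps\downarrow0$.

To treat both assertions together, set $\widetilde\theta=\theta^{\eps'}$, with $\eps'\leq\eps$, and $\varsigma=T$ in the first one. Put
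$$
X=\|\theta^\eps-\widetilde\theta\|_H^2,\qquad E=1+\|\theta^\eps\|_V^2+\|\widetilde\theta\|_V^2 .
$$
Take $\cC$ from (\ref{cpt}), and define
$$
\tau=\varsigma\wedge\inf\{t:\theta^\eps(t)\notin\cC\}\wedge\inf\Big\{t:\int_0^tE\,ds\geq m\Big\}.
$$
The bound $\|\dv(u\theta)\|_{V'}\leq C|u\theta|_{4/3}\leq C|\theta|_2\|\theta\|_V$ shows that It\^o's formula in (F4) applies to $X$. The map $\Sigma$ is Lipschitz on $V$. So, by Lemma \ref{lem mon}, the drift of $X$ before $\tau$ is at most $C_\cC EX+Co_\eps E$. Lemma \ref{lem cut} gives
$$
\mP\Big(\sup_{t\leq\varsigma}X>\lambda\Big)\leq\kappa+\mP(|\theta_0|_2>m)+\mP\Big(\int_0^\varsigma E\,ds\geq m\Big)+\frac{Ce^{C_\cC m}(\eps m^2+o_\eps m)}\lambda .
$$
By (\ref{energy}) and (S1), the third term tends to $0$ as $m\to\infty$, uniformly in $\eps$ and $\eps'$. Let $\eps\to0$, then $m\to\infty$, and then $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
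By Proposition \ref{prop conv}, $\theta^\eps$ converges in probability, uniformly on $[0,T]$ in $H$, to an adapted c\`adl\`ag process $\theta$. By lower semicontinuity, $\theta$ satisfies (\ref{energy}) without the term containing $\eps$. In particular (S1) holds.

By (\ref{interp}) and (\ref{energy}), $\theta^\eps\to\theta$ in $L^2([0,T]\times\mT^2)$ in probability. Test (\ref{app}) against a smooth function $\varphi$. The errors $\cA^\eps-\cA$ and $\Sigma^\eps-\Sigma$ vanish in the limit, as in the last proof. The $L^2$ convergence handles all the other terms, including the stochastic integrals, except the one containing $\cM$. That term is a bounded linear functional on $V$, so for every $\kappa>0$,
$$
|\langle\cM v,\varphi\rangle|\leq\kappa\|v\|_V+C_{\kappa,\varphi}\|v\|_H .
$$
Hence it converges as well, and (S2) holds. Uniqueness, also up to a stopping time, follows from the second part of Proposition \ref{prop conv}.

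The bound (\ref{cpt}) passes to the limit because $\cC$ is closed in $H$. The topologies of $H$ and $\VMO$ agree on $\cC$, so $\theta\in D([0,T],\VMO)$ almost surely. The bounds of Proposition \ref{prop reg} pass to the limit by lower semicontinuity. Interpolating them with $\theta\in D([0,T],H)$ gives the rest of (i), and (ii).

For (iii), repeat the proof of Proposition \ref{prop conv} with $\theta$ and $\theta_j$ in place of $\theta^\eps$ and $\widetilde\theta$. The error term is now absent, $X(0)\to0$ in probability, and (\ref{energy}) bounds $\int_0^TE\,ds$ in probability uniformly in $j$.

It remains to remove the assumption that $\varrho$ is bounded. For $n\geq1$, let $\theta^{(n)}$ be the solution with $G$ and $\varrho$ multiplied by $1_{\{\varrho\leq n\}}$. Let $\varsigma_n$ be the first time at which $\eta$ has an atom in $\{\varrho>n\}$. By (H3),
$$
\mP(\varsigma_n\leq T)\leq T\nu(\varrho>n)\to0 .
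$$
Take any solution of (\ref{SQG}), or any $\theta^{(n')}$ with $n'\geq n$, and remove its jump at $\varsigma_n$. The result solves the $n$-th equation on $[0,\varsigma_n\wedge T]$, so it coincides there with $\theta^{(n)}$. Hence setting $\theta(t)=\theta^{(n)}(t)$ for $t<\varsigma_n$ defines a solution of (\ref{SQG}), and it is the only one. Since $\theta=\theta^{(n)}$ on $\{\varsigma_n>T\}$, assertions (i)--(iii) carry over.
\end{proof}

\end{document}
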